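\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\deq}{\overset{d}{=}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Limit profiles in total variation for birth and death chains}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
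\end{center}

\begin{abstract}
We determine all functions that occur as total variation limit profiles of finite continuous-time birth and death chains started from an endpoint, from an arbitrary state, or from the worst state. The proof represents the distance to equilibrium by means of a Krein string and rests on a continuity theorem for renormalized functionals of singular strings.
\end{abstract}

\section{Introduction}

By a \emph{chain} we mean an irreducible continuous-time Markov chain $X$ on a finite set $\{0,\dots,N\}$ which jumps from $i$ to $i+1$ at rate $b_i$ and from $i$ to $i-1$ at rate $a_i$. We write $\pi$ for its stationary law and put
\begin{align}
d(k;t)=\|P_k(X_t\in\cdot)-\pi\|_{\mathrm{TV}},\qquad \bar d(t)=\max_k d(k;t).
\end{align}

Take a sequence of chains with initial states $k_n$. A right-continuous non-increasing function $\Psi$ on $\bR$ with $\Psi(-\infty)=1$ and $\Psi(\infty)=0$ is called a \emph{limit profile} of the sequence if there are $t_n,w_n>0$ with $w_n/t_n\to0$ such that
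\begin{align}
d_n(k_n;t_n+sw_n)\xrightarrow[n\to\infty]{}\Psi(s) \label{eq:profile}
\end{align}
at every continuity point $s$ of $\Psi$. It is called a \emph{worst-case limit profile} if the same holds for $\bar d_n$. Thus a limit profile describes the shape of a cutoff inside its window. The aim of this paper is to find all limit profiles, with no assumption on the rates or on the initial states.

\subsection{Earlier work on cutoff for birth and death chains}

Diaconis and Saloff-Coste \cite{DS} treated both the existence and the shape of the cutoff in separation distance.

\begin{Thm}[Diaconis and Saloff-Coste {\cite[Sections 5 and 6]{DS}}]
Let $\lambda_{n,1}<\lambda_{n,2}<\cdots$ be the non-zero eigenvalues of minus the generator of the $n$-th chain, and put $t_n=\sum_i\lambda_{n,i}^{-1}$ and $\sigma_n^2=\sum_i\lambda_{n,i}^{-2}$. The chains started from $0$ have a separation cutoff if and only if $\lambda_{n,1}t_n\to\infty$. If $\lambda_{n,1}\sigma_n\to\infty$, the separation at time $t_n+s\sigma_n$ tends to $1-\Phi(s)$, where $\Phi$ is the standard normal distribution function.
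\end{Thm}

Their proof uses the fact that the separation distance is the tail of a sum of independent exponential variables with rates $\lambda_{n,i}$. In total variation, the known general results give the existence, the time and the window of the cutoff.

\begin{Thm}[Ding, Lubetzky and Peres \cite{DLP}; Chen and Saloff-Coste \cite{CS}]
A sequence of chains has a worst-case total variation cutoff if and only if the product of the spectral gap and the mixing time diverges. In that case, consider the hitting times of a median of $\pi_n$ from the two endpoints. The larger of their means is a cutoff time, and the larger of their standard deviations is a window.
\end{Thm}

The paper \cite{CS} also gives criteria for cutoff from an endpoint. Its hitting time bounds yield a Gaussian profile when the hitting times of all quantiles obey the same central limit theorem.

\subsection{Earlier work on limit profiles}

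Other profiles have been computed model by model. For the Ehrenfest urn one finds $2\Phi(\e^{-s}/2)-1$ (Diaconis, Graham and Morrison \cite{DGM}), and Nestoridi and Olesker-Taylor \cite{NO} developed a method for chains with explicit eigenfunctions. Olesker-Taylor and Schmid \cite{OS} showed by scaling limits that the Bernoulli--Laplace urn has three profiles according to its parameters: a distance between normal laws, a distance between Poisson laws, and a Gumbel tail.

Among general Markov chains every profile occurs, as shown by Teyssier \cite{Te}, who also surveys the known examples. To our knowledge, the class of profiles of birth and death chains has not been determined before, even for chains started from an endpoint.

\subsection{Main results}

To a chain we attach the points $x_i=\pi_0+\dots+\pi_{i-1}$ $(0\le i\le N+1)$ and the measure
\begin{align}
m=\sum_{i=1}^{N}\frac{1}{\pi_ia_i}\,\delta_{x_i}=\sum_{i=1}^{N}\frac{1}{\pi_{i-1}b_{i-1}}\,\delta_{x_i}, \label{eq:string}
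\end{align}
which we call its \emph{string}. Every finitely supported measure on $(0,1)$ is the string of exactly one chain. Limits of strings will lie in
\begin{align}
\cM=\Big\{\text{Radon measures $m$ on $(0,1)$ with }\int_0^{1/2}z\,m[z,1/2]^2\,dz<\infty\Big\}.
\end{align}

Start a standard Brownian motion from $x\in(0,1)$, condition it to reach $0$ before $1$, and stop it at $0$. Let $L_x(z)$ be one half of its occupation density at $z$. Let $\theta(z)=z(1-z)$ for $z\le1/2$ and $\theta(z)=\max\{3/4-z,0\}$ for $z\ge1/2$. For $m\in\cM$ and a real random variable $V$, define
\begin{align}
S^m_x&=\lim_{y\to0}\int_{(y,1)}(L_x-\theta)\,dm \quad\text{(in probability)}, \label{eq:S}\\
\Psi_{m,V}(s)&=\sup_{0<x<1}(1-x)\,P(S^m_x+V>s). \label{eq:Psi}
\end{align}
Here and below, random variables specified only by their laws are taken to be independent when they are added.

We need two classes of laws. Let $\xi$ be standard normal and let $\be,\be_1,\be_2,\dots$ be standard exponential. We write $Z\in\cP$ if
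\begin{align}
Z\deq c+\sigma\xi+\sum_{j\ge1}\alpha_j(\be_j-1), \label{eq:P}
\end{align}
where $c\in\bR$, $\sigma\ge0$, $\alpha_1\ge\alpha_2\ge\dots\ge0$ and $\sum_j\alpha_j^2<\infty$. The numbers $1/\alpha_j$ with $\alpha_j>0$ are the \emph{rates} of $Z$. We write $M\in\cE$ if $M\deq\zeta\be$ for a random variable $\zeta\ge0$ independent of $\be$. Equivalently (see \cite[Chapters 6 and 7]{SSV}),
\begin{align}
\frac{1}{E[\e^{-\lambda M}]}=1+\ell_M\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+\gamma}\,\nu_M(d\gamma) \label{eq:E}
\end{align}
for a unique $\ell_M\ge0$ and a unique measure $\nu_M$ with $\int(1+\gamma)^{-1}\nu_M(d\gamma)<\infty$.

The first theorem concerns chains started from an endpoint. Theorem \ref{thm:criterion} shows how to read off $m$ and $Z$ from a given sequence.

\begin{Thm}\label{thm:end}
A function $\Psi$ is a limit profile of some sequence of chains started from $0$ if and only if $\Psi=\Psi_{m,Z}$ for some $m\in\cM$ and $Z\in\cP$.
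\end{Thm}

The second theorem allows arbitrary initial states.

\begin{Thm}\label{thm:any}
A function $\Psi$ is a limit profile of some sequence of chains with some initial states if and only if
\begin{align}
\Psi=q^+\,\Psi_{m^+,\,Z^++M}+q^-\,\Psi_{m^-,\,Z^-+M} \label{eq:any}
\end{align}
for parameters satisfying the following:
\begin{enumerate}
\item $q^\pm\ge0$, $q^++q^-=1$, $m^\pm\in\cM$, $Z^\pm\in\cP$ and $M\in\cE$;
\item if $q^+q^->0$, then $\nu_M$ is carried by the union of the sets of rates of $Z^+$ and $Z^-$.
\end{enumerate}
\end{Thm}

In the third theorem, $\check m$ denotes the image of $m$ under $z\mapsto1-z$.

\begin{Thm}\label{thm:worst}
A function $\Psi$ is a worst-case limit profile of some sequence of chains if and only if one of the following holds:
\begin{enumerate}
\item $\Psi=\Psi_{m,Z}$ with $m\in\cM$ and $Z\in\cP$;
\item $\Psi=\max\{\Psi_{m,Z},\Psi_{\check m,Z'}\}$ with $m,\check m\in\cM$ and $Z,Z'\in\cP$.
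\end{enumerate}
\end{Thm}

These theorems impose concrete restrictions, in contrast with \cite{Te}.

\begin{Cor}\label{cor}
The following hold for birth and death chains.
\begin{enumerate}
\item A limit profile has at most two discontinuities. A worst-case limit profile has at most one, and equals $1$ to the left of it.
\item If a limit profile {\rm(}resp.\ a worst-case limit profile{\rm)} decays at $+\infty$ faster than every exponential, then it is a convex combination {\rm(}resp.\ the maximum{\rm)} of two functions of the form $P(c+\sigma\xi>s)$ with $\sigma\ge0$.
\end{enumerate}
\end{Cor}

We also obtain a necessary and sufficient condition for a Gaussian profile from an endpoint (Theorem \ref{thm:gauss}), and one for cutoff with a given window from arbitrary initial states (Theorem \ref{thm:window}). We do not treat discrete time, and we do not claim that a profile determines its parameters.

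\subsection{Strategy of the proofs}

In the quantile variable $x$, the distribution function of $X_t$ solves the heat equation of the string $m$. This is a form of Siegmund duality \cite{Si}; see also \cite{DF,LS}. It gives the exact formula
\begin{align}
d(0;t)=\sup_{0<x<1}(1-x)\,P\Big(\int L_x\,dm>t\Big). \label{eq:exact}
\end{align}
Cutoff means that the integral in \eqref{eq:exact} diverges on the scale of the window while its fluctuations do not. We therefore subtract the divergent term $\int\theta\,dm$ and study the remainder as a function of the string.

The device of renormalizing a functional of a singular string under a square integrability condition, and reducing limit theorems to a continuity theorem, is due to Kasahara and Watanabe \cite{KW} and Kotani \cite{Ko}. In their setting, mass that escapes into the singular endpoint produces a Gaussian term. In ours it produces an arbitrary element of $\cP$, much as for limits in the second Wiener chaos \cite{NP}.

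For a general initial state $k$ we cut the string at $x_k$. The two halves interact only through the function $P_k(X_t\ge k)$. We compute it from the excursions away from $k$, as in the theory of generalized arcsine laws \cite{Wa}. Its derivative is at most $1/t$ in absolute value, so it cannot create a cutoff. It does create the variable $M$, the time of the last visit to $k$ before the chain escapes.

\subsection{Outline}

Section \ref{sec:laws} collects facts about $\cP$ and $\cE$. Section \ref{sec:S} constructs $S^m_x$, Section \ref{sec:rep} proves the exact formula for the distance, and Section \ref{sec:conv} contains the continuity and compactness theorems. Theorems \ref{thm:end}, \ref{thm:any} and \ref{thm:worst} are proved in Sections \ref{sec:end}, \ref{sec:any} and \ref{sec:worst}. Section \ref{sec:ex} contains the proof of Corollary \ref{cor} and examples. The appendix recalls a finite inverse spectral problem.

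Multiplying all rates by $w_n$ divides both time and the string by $w_n$. In the proofs we therefore take $w_n=1$ and $t_n\to\infty$.

\section{Two classes of infinitely divisible laws}\label{sec:laws}

The facts in this section are classical. The non-degenerate laws in $\cP$ have P\'olya frequency functions as densities; see \cite{HW}. The parameters in \eqref{eq:P} are determined by the law, since the rates can be read from the poles of the characteristic function. We write them as $\alpha_j(Z)$, etc.

\begin{Prop}\label{prop:P}
The following hold:
\begin{enumerate}
\item A non-constant $Z\in\cP$ has a density bounded by $(\Var Z)^{-1/2}$.
\item If $Z_n\in\cP$ and $Z_n\dto Z$, then $Z\in\cP$, the means and variances converge to those of $Z$, and $\alpha_j(Z_n)\to\alpha_j(Z)$ uniformly in $j$.
\item Let $Z\in\cP$ and $\tau_n\to\infty$. There are finite sums $Y_n$ of independent exponential variables with distinct rates such that $Y_n-\tau_n\dto Z$.
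\end{enumerate}
\end{Prop}

\begin{proof}
(i) Log-concavity is preserved by convolution and weak limits. A log-concave density of variance $1$ is bounded by $1$ (\cite[Lemma 5.5]{LV}).

(ii) By (i) and tightness, the variances $v_n$ are bounded, and hence so are the means $c_n$. We have
\begin{align}
\log E[\e^{iuZ_n}]=iuc_n-\frac{v_nu^2}{2}+\sum_j r(u\alpha_j(Z_n))
\end{align}
for a continuous function $r$ with $|r(z)|\le|z|^3/3$, and $\alpha_j(Z_n)\le\sqrt{v_n/j}$. Along any subsequence on which $c_n$, $v_n$ and all the $\alpha_j(Z_n)$ converge, dominated convergence shows that $Z$ has the form \eqref{eq:P} with the limiting parameters and $\sigma^2=\lim v_n-\sum_j\alpha_j^2$. Uniqueness of the parameters gives convergence along the whole sequence, and the bound on $\alpha_j(Z_n)$ makes it uniform.

(iii) Take exponential variables with means $\alpha_1,\dots,\alpha_r$, and $r$ more with mean $\sigma/\sqrt r$, omitting zeros. Let $r=r_n\to\infty$ so slowly that the total mean stays below $\tau_n+c$ for large $n$. Add small exponential variables of total variance at most $1/n$ to bring the mean to $\tau_n+c$. Finally perturb the rates slightly to make them distinct.
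\end{proof}

\begin{Prop}\label{prop:E}
Let $M_n\in\cE$.
\begin{enumerate}
\item If $V_n$ is independent of $M_n$ and $M_n+V_n$ is tight, then $M_n$ and $V_n$ are tight.
\item If $M_n\dto M$, then $M\in\cE$ and $\nu_{M_n}\to\nu_M$ vaguely on $(0,\infty)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) The law of $M_n$ consists of a possible atom at $0$ and a non-increasing density. Hence $P(|M_n+V_n|\le R)\le P(M_n\le2R)$.

(ii) The right side of \eqref{eq:E} for $M_n$, minus $1$, is the integral of $\lambda(1+\gamma)/(\lambda+\gamma)$ against the measure $\ell_{M_n}\delta_\infty+(1+\gamma)^{-1}\nu_{M_n}(d\gamma)$ on $[0,\infty]$. These measures have bounded mass. Every weak limit represents $1/E[\e^{-\lambda M}]-1$, and letting $\lambda\to0$ shows that it has no atom at $0$. The claim follows from uniqueness in \eqref{eq:E}.
\end{proof}

\section{Construction of the renormalized functionals}\label{sec:S}

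Let $W$ be a complex Brownian motion with $W_0=0$ and $E|W_z|^2=z$, and let $\beta$ be the corresponding bridge from $0$ to $0$ of length $1$. On $[0,y]$, the law of $\beta$ has density $(1-y)^{-1}\exp(-|W_y|^2/(1-y))$ with respect to that of $W$. In particular,
\begin{align}
\text{the laws of $\beta$ and $W$ on $[0,y]$ are within $y$ in total variation.} \label{eq:tv}
\end{align}
We use three standard properties of local times (see \cite[Chapter XI]{RY}). They follow from the Ray--Knight theorem, the strong Markov property and the Feynman--Kac formula, respectively.
\begin{itemize}
\item[(L1)] $L_x$ is continuous, vanishes near $1$, and $(L_x(z))_{z\le x}\deq(|\beta_z|^2)_{z\le x}$.
\item[(L2)] For $y<x$, the processes can be coupled so that $L_y\le L_x$.
\item[(L3)] Let $m$ be finitely supported and put $A^m_x=\int L_x\,dm$. For $\lambda>0$, the function $g_m(\lambda;x)=(1-x)E[\e^{-\lambda A^m_x}]$ is the unique continuous solution of $g''=\lambda g\,m$ (as distributions) with $g(0)=1$ and $g(1)=0$.
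\end{itemize}

\begin{Def}
For a measure $m$ on $(0,1)$ and an interval $I$, put
\begin{align}
\|m\|_I=\Big(\int_I\int_I(y\wedge z)^2\,m(dy)\,m(dz)\Big)^{1/2}.
\end{align}
\end{Def}

The kernel is positive definite, so the triangle inequality holds. Since $\|m\|_{(0,x]}^2=2\int_0^xz\,m[z,x]^2dz$, a Radon measure belongs to $\cM$ exactly when $\|m\|_{(0,x]}<\infty$ for one, and then for every, $x\in(0,1)$.

The variable $|\beta_z|^2$ has mean $z(1-z)$, and its covariance with $|\beta_y|^2$ is $(y\wedge z)^2(1-y\vee z)^2$. Therefore
\begin{align}
E\Big[\Big(\int_{(y',y]}(L_x-\theta)\,dm\Big)^2\Big]\le\|m\|^2_{(y',y]}\qquad(0<y'<y\le x\wedge\tfrac12). \label{eq:L2}
\end{align}
As $L_x-\theta$ vanishes near $1$, this shows that the limit \eqref{eq:S} exists for $m\in\cM$.

The following observation lets us interchange suprema and limits.

\begin{Rem}\label{rem:grid}
Let $\varphi$ be a function on $(0,1]$ such that $\varphi(1-)=\varphi(1)=0$ and $\varphi(x)+x$ is non-decreasing. Then for every integer $r\ge1$,
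\begin{align}
0\le\sup_{0<x<1}\varphi(x)-\max_{1\le i\le r}\varphi(i/r)\le1/r.
\end{align}
By (L2), this applies to $\varphi(x)=(1-x)P(S^m_x+V>s)$. It follows that $\Psi_{m,V}$ is right-continuous and non-increasing, with limits $1$ at $-\infty$ and $0$ at $+\infty$.
\end{Rem}

The next proposition is a version of Yamazato's factorization of hitting times \cite{Ya}. For $0<y,z<x$, let $G_x(y,z)=(y\wedge z)(1-(y\vee z)/x)$.

\begin{Prop}\label{prop:factor}
Let $m$ be finitely supported. Then $A^m_x\deq Y+M$, where $M\in\cE$ and $Y=\sum_j\alpha_j\be_j$, the $\alpha_j$ being the eigenvalues of the kernel $G_x$ on $L^2((0,x),m)$. In particular,
\begin{align}
\Var Y\ge(1-x'/x)^2\|m\|^2_{(0,x']},\qquad \alpha_1\ge\frac{\int f^2dm}{\int(f')^2dz} \label{eq:factor}
\end{align}
for $x'<x$ and non-zero $f\in C^1_c(0,x)$.
\end{Prop}

\begin{proof}
Let $\psi''=\lambda\psi\,m$ with $\psi(0)=0$ and $\psi'(0)=1$. We write
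\begin{align}
E[\e^{-\lambda A_x^m}]=\frac{x}{\psi(x)}\cdot\frac{\psi(x)g_m(\lambda;x)}{x(1-x)}.
\end{align}
The function $\psi(x)/x$ is a polynomial in $\lambda$ whose degree is the number of atoms in $(0,x)$. It equals $1$ at $0$ and vanishes at the distinct points $-1/\alpha_j$. Thus the first factor is $\prod_j(1+\lambda\alpha_j)^{-1}$.

The Wronskian of $g_m$ and $\psi$ is $1$, so $\psi(x)g_m(\lambda;x)$ is the Dirichlet Green function of $-d^2/dz^2+\lambda m$ at $(x,x)$. Give $H^1_0(0,1)$ the norm $\|f'\|_{L^2}$, and let $K\ge0$ be the operator of the form $\int f^2dm$ on this space. The Green function equals $\langle(I+\lambda K)^{-1}v,v\rangle$, where $v=G_1(x,\cdot)$ and $\langle v,v\rangle=x(1-x)$. By the spectral theorem, the second factor is $E[(1+\lambda\zeta)^{-1}]$ for some $\zeta\ge0$.

Finally, $\Var Y=\iint G_x^2\,dm\,dm$, and the bound on $\alpha_1$ is Rayleigh's principle.
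\end{proof}

\section{Representation of the total variation distance}\label{sec:rep}

Fix a chain and a state $k$. Let $X^+$ be the chain restricted to $\{k,\dots,N\}$, with jumps out of this set suppressed and states numbered from $k$ upwards. If $k\ge1$, let $X^-$ be the restriction to $\{0,\dots,k-1\}$, numbered from $k-1$ downwards. Let $m^\pm$ be their strings, and put
\begin{align}
q^+=1-x_k,\quad q^-=x_k,\quad u^+(t)=P_k(X_t\ge k),\quad u^-(t)=P_k(X_t<k).
\end{align}
We set $u^\pm(t)=0$ for $t<0$ and define
\begin{align}
J^\pm(t,x)=E\big[u^\pm(t-A^{m^\pm}_x)\big].
\end{align}
If $k=0$, all terms with the minus sign are omitted.

\begin{Thm}\label{thm:rep}
For $t\ge0$,
\begin{align}
d(k;t)=\sum_{\pm}\ \sup_{0<x<1}(1-x)\big(q^\pm-J^\pm(t,x)\big). \label{eq:rep}
\end{align}
Remark \ref{rem:grid} applies to both suprema, and they lie in $[0,q^\pm]$. Moreover,
\begin{align}
(1-x)\,|q^\pm-J^\pm(t,x)|&\le d(k;t), \label{eq:after}\\
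(1-x)\,J^\pm(t,x)&\le1-d(k;t)\quad\text{if }q^\pm x\ge1-d(k;t). \label{eq:before}
\end{align}
For $k=0$, formula \eqref{eq:rep} is \eqref{eq:exact}.
\end{Thm}

\begin{proof}
Step 1. Let $h_t(i)=P_k(X_t=i)/\pi_i$, and let $U(t,\cdot)$ be the linear interpolation of $U(t,x_i)=P_k(X_t\ge i)$. Its slope on $(x_i,x_{i+1})$ is $-h_t(i)$. The forward equation reads $\partial_tU(t,x_i)=\pi_ia_i(h_t(i-1)-h_t(i))$, that is,
\begin{align}
\partial_x^2U=(\partial_tU)\,m .
\end{align}
The string $m^+$ is the image of $q^+m|_{(x_k,1)}$ under the increasing affine map onto $(0,1)$, and $U(0,x_i)=0$ for $i>k$. Hence $v(x)=\int_0^\infty\e^{-\lambda t}U(t,x_k+q^+x)\,dt$ solves $v''=\lambda v\,m^+$ with $v(1)=0$. By (L3), $v=v(0)g_{m^+}(\lambda;\cdot)$. Inverting the Laplace transform and arguing in the same way on the left, we obtain
\begin{align}
U(t,x_k+q^+x)=(1-x)J^+(t,x),\quad 1-U(t,x_k-q^-x)=(1-x)J^-(t,x). \label{eq:UJ}
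\end{align}
These hold for all $t\ge0$ by right-continuity. They show that $(1-x)J^\pm(t,x)$ is non-negative and non-increasing in $x$, which gives the assertions about the suprema.

Step 2. The function $h_t$ is unimodal (cf.\ \cite{DLP}). Indeed, by reversibility $h_t=\e^{tQ}h_0$, and the generator $Q$ is a sum of generators of single edges. The semigroup of one edge moves two neighbouring values towards each other without changing their order, which preserves unimodality. The claim follows from the Lie product formula. Also $h_t(k)\ge1$ by the spectral theorem. Thus $I=\{i:h_t(i)\ge1\}$ is an interval $\{l,\dots,r\}$ containing $k$.

Step 3. Put $D_k(t,x)=1-x-U(t,x)$. This function vanishes at $0$ and $1$, is non-decreasing on $[x_l,x_{r+1}]$, and is non-increasing on the two remaining intervals. Consequently
\begin{align}
d(k;t)=P_k(X_t\in I)-\pi(I)=\max_xD_k(t,x)+\max_x(-D_k(t,x)), \label{eq:D}
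\end{align}
and the two maxima are attained at $x_{r+1}\ge x_k$ and $x_l\le x_k$, respectively. Together with \eqref{eq:UJ}, this gives \eqref{eq:rep} and \eqref{eq:after}. By \eqref{eq:D}, both $\pi(I)$ and $P_k(X_t\notin I)$ are at most $1-d(k;t)$. So if $q^\pm x\ge1-d(k;t)$, the point $x_k\pm q^\pm x$ lies outside $(x_l,x_{r+1})$, and \eqref{eq:UJ} gives \eqref{eq:before}.
\end{proof}

We shall also use the hitting times of quantiles. For the chain started from $0$ and $x\in(0,1)$, let $T(x)$ be the hitting time of the state $j$ with $x_j\le x<x_{j+1}$.

\begin{Prop}\label{prop:T}
We have $T(x)\deq\int_{(0,x]}|W_z|^2\,m(dz)$. Thus $T(x)\in\cP$, its mean is $\int_{(0,x]}z\,m(dz)$ and its variance is $\|m\|^2_{(0,x]}$.
\end{Prop}

\begin{proof}
By the theorem of Karlin and McGregor \cite{KM}, $T(x)$ is a sum of independent exponential variables whose means are the eigenvalues of the Green matrix of the chain killed at $j$. Let $C_{ir}=1_{\{i<r\}}$ for $0\le i<j$ and $1\le r\le j$, and let $\Delta_\pi$ and $\Delta_m$ be the diagonal matrices with entries $\pi_i$ and $m\{x_r\}$. The Green matrix is $C\Delta_mC^{\top}\Delta_\pi$. It has the same eigenvalues as $C^{\top}\Delta_\pi C\Delta_m$. Since $C^\top\Delta_\pi C=(x_r\wedge x_{r'})_{r,r'}$ is the covariance matrix of $(W_{x_r})_r$, diagonalizing the quadratic form $\sum_r|W_{x_r}|^2m\{x_r\}$ gives the same sum of exponential variables.
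\end{proof}

\section{Convergence of the renormalized functionals}\label{sec:conv}

In this section $m_n$ are finitely supported strings, and $T_n$ and $d_n$ refer to their chains. Convergence of strings means vague convergence on $(0,1)$.

\begin{Def}
Suppose $m_n\to m\in\cM$. A sequence of positive numbers $y_n\to0$ is \emph{slow} if $\lim_{y\to0}\limsup_n\|m_n\|_{(y_n,y]}=0$.
\end{Def}

A null sequence larger than a slow one is slow. Changing $m_n$ on $(0,y_n]$ affects neither the limit $m$ nor the slowness of $y_n$.

\begin{Prop}\label{prop:slow}
If $m_n\to m\in\cM$, then a slow sequence exists. For every slow sequence and every $x\in(0,1)$,
\begin{align}
\int_{(y_n,1)}(L_x-\theta)\,dm_n\xrightarrow[n\to\infty]{P}S^m_x .
\end{align}
\end{Prop}

\begin{proof}
Take $\eta_i\downarrow0$ which are not atoms of $m$. For $i<l$ we have $\|m_n\|_{(\eta_l,\eta_i]}\to\|m\|_{(\eta_l,\eta_i]}$. Let $l_n\to\infty$ so slowly that $\|m_n\|_{(\eta_{l_n},\eta_i]}\le\|m\|_{(0,\eta_i]}+1/l_n$ for all $i<l_n$. Then $\eta_{l_n}$ is slow.

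For fixed $i$, the integrals over $(\eta_i,1)$ converge almost surely by (L1). By \eqref{eq:L2} and slowness, the integrals over $(y_n,\eta_i]$ tend to $0$ in $L^2$ as $n\to\infty$ and then $i\to\infty$.
\end{proof}

\begin{Rem}\label{rem:approx}
Any $m\in\cM$ is the limit of finitely supported measures $\mu_n$ carried by $(y_n,1)$ for a slow sequence $y_n$. Indeed, take any finitely supported approximation, choose a slow sequence, and delete the mass in $(0,y_n]$.
\end{Rem}

The following is our continuity theorem.

\begin{Thm}\label{thm:cont}
Let $m_n\to m\in\cM$, let $y_n$ be slow, and let $t_n\in\bR$. Put
\begin{align}
\tau_n=t_n-\int_{(y_n,1)}\theta\,dm_n, \label{eq:tau}
\end{align}
and suppose $T_n(y_n)-\tau_n\dto Z$. Then $Z\in\cP$ and
\begin{align}
A^{m_n}_x-t_n\xrightarrow[n\to\infty]{d}S^m_x+Z\qquad(0<x<1).
\end{align}
If $t_n\to\infty$, then $d_n(0;t_n+s)\to\Psi_{m,Z}(s)$ at every continuity point.
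\end{Thm}

\begin{proof}
We have $Z\in\cP$ by Propositions \ref{prop:T} and \ref{prop:P}. Write
\begin{align}
A^{m_n}_x-t_n=Z_n+\int_{(y_n,1)}(L_x-\theta)\,dm_n,\qquad Z_n=\int_{(0,y_n]}L_x\,dm_n-\tau_n .
\end{align}
The integral over $(y_n,1)$ tends to $S^m_x$ in probability. By (L1), \eqref{eq:tv} and Proposition \ref{prop:T}, we have $Z_n\dto Z$.

Let $\cG_y=\sigma(L_x(z):z\le y)$. The $\sigma$-field $\bigcap_{y>0}\cG_y$ is trivial by (L1) and Blumenthal's law, and $Z_n$ is $\cG_{y_n}$-measurable. For bounded continuous $F_1$ and $F_2$, backward martingale convergence gives
\begin{align}
E[F_1(Z_n)F_2(S_x^m)]=E\big[F_1(Z_n)E[F_2(S^m_x)\mid\cG_{y_n}]\big]\to E[F_1(Z)]\,E[F_2(S^m_x)].
\end{align}
This proves the convergence in law. Applying it to rational $x$ and using \eqref{eq:exact} and Remark \ref{rem:grid}, we obtain $d_n(0;t_n+s)\to\Psi_{m,Z}(s)$ for all but countably many $s$. Monotonicity in $s$ extends this to all continuity points.
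\end{proof}

We say that $(m_n,t_n)$ satisfies the condition (B) if
\begin{align}
\sup_n\|m_n\|_{(0,x]}<\infty\ \text{ for all }x<1,\qquad\sup_n\Big|t_n-\int\theta\,dm_n\Big|<\infty. \tag{B}
\end{align}

\begin{Thm}\label{thm:compact}
The following hold:
\begin{enumerate}
\item Under {\rm(B)}, every subsequence has a further subsequence on which $m_n\to m\in\cM$. On it, $T_n(y_n)-\tau_n$ is tight for every slow $y_n$. In particular, $A^{m_n}_x-t_n$ is tight for every $x$.
\item Suppose that for every $x$ sufficiently close to $1$ there is $R$ such that
\begin{align}
\liminf_{n\to\infty}P(|A^{m_n}_x-t_n|\le R)>0. \label{eq:conc}
\end{align}
Then {\rm(B)} holds.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) The measures $m_n$ are bounded on compact sets, and their limit points lie in $\cM$ by lower semicontinuity. By Proposition \ref{prop:T}, the variance of $T_n(y_n)$ is bounded and, for $y_n\le1/2$,
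\begin{align}
E[T_n(y_n)]-\tau_n=\int\theta\,dm_n-t_n+\int_{(0,y_n]}z^2\,m_n(dz). \label{eq:mean}
\end{align}
The last term is at most $y_n\|m_n\|_{(0,y_n]}$ and so tends to $0$. This gives the tightness of $T_n(y_n)-\tau_n$. The last assertion follows from Theorem \ref{thm:cont}.

(ii) Let $x'<x$. By Propositions \ref{prop:factor} and \ref{prop:P}(i),
\begin{align}
(1-x'/x)\,\|m_n\|_{(0,x']}\,P(|A^{m_n}_x-t_n|\le R)\le2R .
\end{align}
This proves the first half of (B). By (i), $A_x^{m_n}-\int\theta\,dm_n$ is then tight, and \eqref{eq:conc} gives the second half.
\end{proof}

\section{Limit profiles from an endpoint}\label{sec:end}

We first prove necessity, in a form that will also serve in Section \ref{sec:worst}.

\begin{Prop}\label{prop:nec}
Let $t_n\to\infty$. Suppose that $d_n(0;t_n+s)$ converges to a right-continuous function $\Psi_0(s)$ at its continuity points, where $\Psi_0$ is non-increasing, $\Psi_0(\infty)=0$ and $\Psi_0\not\equiv0$. Then the hypotheses of Theorem \ref{thm:cont} hold along a subsequence, and $\Psi_0=\Psi_{m,Z}$.
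\end{Prop}

\begin{proof}
Take $s_0$ and $c>0$ with $d_n(0;t_n+s_0)>c$ for large $n$. By \eqref{eq:exact} and (L2), $P(A^{m_n}_x>t_n+s_0)>c$ for every $x\ge1-c$. On the other hand,
\begin{align}
P(A_x^{m_n}>t_n+s)\le d_n(0;t_n+s)/(1-x)<c/2
\end{align}
if $s$, and then $n$, is large. Hence \eqref{eq:conc} holds, and we apply Theorems \ref{thm:compact} and \ref{thm:cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
It remains to realize a given $\Psi_{m,Z}$. Take $\mu_n$ and $y_n$ as in Remark \ref{rem:approx}, and any $t_n$ with $\tau_n=t_n-\int\theta\,d\mu_n\to\infty$. By Proposition \ref{prop:P}(iii), there are finite sums $Y_n=\sum_j\alpha_{n,j}\be_j$ with $Y_n-\tau_n\dto Z$. Put $z_j=y_n\varepsilon^j$ and
\begin{align}
m_n=\mu_n+\sum_j\frac{\alpha_{n,j}}{z_j}\,\delta_{z_j}. \label{eq:block}
\end{align}
For fixed $n$, the variables $|W_{z_j}|^2/z_j$ converge jointly to independent standard exponential variables as $\varepsilon\to0$. By Proposition \ref{prop:T}, we may choose $\varepsilon=\varepsilon_n$ so that $T_n(y_n)-\tau_n\dto Z$. Theorem \ref{thm:cont} completes the proof.
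\end{proof}

The next theorem identifies the profile of a given sequence. Its second hypothesis concerns only the eigenvalues of the chains killed at one quantile.

\begin{Thm}\label{thm:criterion}
Put $t_n=\int\theta\,dm_n$ and let $w_n=o(t_n)$. Suppose that:
\begin{enumerate}
\item $m_n/w_n$ converges vaguely to a Radon measure $m$ on $(0,1)$;
\item $(T_n(x)-E[T_n(x)])/w_n\dto T_*$ for one $x\in(0,1)$ with $m\{x\}=0$.
\end{enumerate}
Then $m\in\cM$, and \eqref{eq:profile} holds with $k_n=0$ and $\Psi=\Psi_{m,Z}$. Here the law of $Z\in\cP$ is determined by
\begin{align}
T_*\deq Z+\lim_{y\to0}\int_{(y,x]}(|W_z|^2-z)\,m(dz). \label{eq:deconv}
\end{align}
\end{Thm}

\begin{proof}
Let $w_n=1$. The variances of $T_n(x)$ are bounded by Proposition \ref{prop:P}. Together with (i), this gives (B) and $m\in\cM$. For a slow $y_n$, the variables $T_n(y_n)-\tau_n$ are tight, and their means tend to $0$ by \eqref{eq:mean}. Let $Z$ be a subsequential limit. The proofs of Proposition \ref{prop:slow} and Theorem \ref{thm:cont}, with $(|W_z|^2-z)1_{\{z\le x\}}$ in place of $L_x-\theta$, give \eqref{eq:deconv}. The last term in \eqref{eq:deconv} lies in $\cP$, so its characteristic function has no real zeros. Hence the law of $Z$ is unique, and Theorem \ref{thm:cont} applies.
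\end{proof}

To decide when the profile is Gaussian, we extend Proposition \ref{prop:factor} to $\cM$.

\begin{Prop}\label{prop:factor2}
For $m\in\cM$, we have $S^m_x\deq Y+M$ with $Y\in\cP$ and $M\in\cE$. If $m(0,x)>0$, then $\alpha_1(Y)>0$. If $m(0,x)=0$, then $Y=-\int\theta\,dm$.
\end{Prop}

\begin{proof}
Take $\mu_n$ as in Remark \ref{rem:approx}, carried by $[x,1)$ in the second case. Then $A_x^{\mu_n}-\int\theta\,d\mu_n\to S^m_x$ in probability. Factorize $A_x^{\mu_n}$ by Proposition \ref{prop:factor}, and pass to a subsequential limit by Propositions \ref{prop:E} and \ref{prop:P}(ii). The bound on $\alpha_1$ in \eqref{eq:factor} persists in the limit. In the second case the first factor of $A_x^{\mu_n}$ is zero, and $\int\theta\,d\mu_n\to\int\theta\,dm$.
\end{proof}

\begin{Rem}\label{rem:tail}
A random variable having a non-zero element of $\cE$ as an independent summand has upper tail at least $c\,\e^{-Cs}$ for $s\ge0$, with some $c,C>0$. Let $m\in\cM$, $Z\in\cP$ and $M\in\cE$. It follows from Proposition \ref{prop:factor2} that $\Psi_{m,Z+M}$ decays faster than every exponential only if $m=0$, $M=0$ and $\alpha_1(Z)=0$. In that case it has the form $P(c+\sigma\xi>s)$.
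\end{Rem}

\begin{Thm}\label{thm:gauss}
A sequence of chains started from $0$ has the limit profile $1-\Phi$ for some $t_n$ and $w_n$ if and only if
\begin{align}
\frac{\sup_{z\le x}z\,m_n[z,x]}{\|m_n\|_{(0,1/2]}}\xrightarrow[n\to\infty]{}0\qquad\text{for every }x<1. \label{eq:gauss}
\end{align}
One may then take $t_n=\int\theta\,dm_n$ and $w_n=\|m_n\|_{(0,1/2]}$.
\end{Thm}

\begin{proof}
Denote the numerator by $B_n(x)$. The number $\alpha_1(T_n(x))$ is the top eigenvalue of the kernel $y\wedge z$ on $L^2((0,x],m_n)$. By the weighted Hardy inequality \cite{Mu}, it lies between $B_n(x)$ and $4B_n(x)$.

Assume \eqref{eq:gauss} and take $t_n,w_n$ as stated. Then $m_n/w_n\to0$. By Proposition \ref{prop:P}(ii), the standardized $T_n(1/2)$ tends to $\xi$. Moreover, $t_n\ge E[T_n(1/2)]/2\ge w_n^2/(8B_n(1/2))$, so $w_n=o(t_n)$. Theorem \ref{thm:criterion} gives the profile $\Psi_{0,\xi}=1-\Phi$.

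Conversely, let the profile be $1-\Phi$ with $w_n=1$. Every subsequence has a further one as in Proposition \ref{prop:nec}. On it, $m=0$ and $Z\deq\xi$ by Remark \ref{rem:tail}. Proposition \ref{prop:P}(ii) gives $B_n(y_n)\to0$ and $\|m_n\|_{(0,y_n]}\to1$. Since $y_n$ is slow and $m=0$, we have $\|m_n\|_{(y_n,x]}\to0$. Now \eqref{eq:gauss} follows from $B_n(x)\le B_n(y_n)+\|m_n\|_{(y_n,x]}$.
\end{proof}

\section{Limit profiles from an arbitrary state}\label{sec:any}

\subsection{Excursions from the initial state}

We keep the notation of Section \ref{sec:rep} and write $H_i$ for the hitting time of $i$. Choose a state $j^+>k$ and a state $j^-<k-1$, either or both of which may be absent. Let $H$ be the first time at which a chosen state is hit, and define $\tilde u^\pm$ in the same way as $u^\pm$, but for the chain stopped at $H$. Put
\begin{align}
f_\pm&=E_{k\pm1}[\e^{-\lambda H_k};H_k<H],\\
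\chi_+&=\lambda+b_k(1-f_+),\qquad\chi_-=a_k(1-f_-),\qquad\chi=\chi_++\chi_- ,
\end{align}
with $a_0=b_N=0$. Let $\gamma^\pm_l$ be the eigenvalues of the submatrix of $-Q$ indexed by the states strictly between $k$ and $j^\pm$. If $j^\pm$ is absent, use all states strictly on that side of $k$. The function $f_\pm$ is a positive multiple of a diagonal entry of the resolvent of this submatrix. By the spectral theorem,
\begin{align}
\chi_+=\lambda+\epsilon_++\sum_l\frac{c^+_l\lambda}{\lambda+\gamma^+_l},\qquad
\chi_-=\epsilon_-+\sum_l\frac{c^-_l\lambda}{\lambda+\gamma^-_l}, \label{eq:chi}
\end{align}
where $c_l^\pm\ge0$, and $\epsilon_\pm\ge0$ is positive exactly when $j^\pm$ is present.

If $j^\pm$ is present, let $T^\pm$ be its hitting time for $X^\pm$ started from its first state, and let $Y^\pm=\sum_l\be_l/\gamma^\pm_l$. If at least one of $j^\pm$ is present, put $\kappa^\pm=\epsilon_\pm/\chi(0)$ and define $M\in\cE$ by $E[\e^{-\lambda M}]=\chi(0)/\chi(\lambda)$.

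\begin{Prop}\label{prop:exc}
The following hold:
\begin{enumerate}
\item $|(u^\pm)'(t)|\le1/t$ for $t>0$.
\item $|u^\pm(t)-\tilde u^\pm(t)|\le P(T^+\le t)+P(T^-\le t)$, where terms for absent states are omitted.
\item If $j^\pm$ is present, then
\begin{align}
E[\e^{-\lambda T^\pm}]&=\frac{\epsilon_\pm}{\chi_\pm(\lambda)}\,E[\e^{-\lambda Y^\pm}], \label{eq:Tpm}\\
E[\tilde u^\pm(t-T^\pm)]&=\kappa^\pm P(M+Y^\pm\le t). \label{eq:key}
\end{align}
\end{enumerate}
\end{Prop}

\begin{proof}
The resolvent of the stopped chain at $(k,k)$ is $1/\chi$. Each jump to $k-1$ is followed by an expected discounted time $(1-f_-)/\lambda$ spent below $k$. Hence
\begin{align}
\lambda\int_0^\infty\e^{-\lambda t}\,\tilde u^\pm(t)\,dt=\frac{\chi_\pm(\lambda)}{\chi(\lambda)}. \label{eq:u}
\end{align}

(i) Let both states be absent, so that $\tilde u^\pm=u^\pm$. By \eqref{eq:u}, $\chi_\pm/\chi$ is a rational function, bounded at infinity, with poles in $(-\infty,0)$. Thus $(u^\pm)'(t)$ is the integral of $(2\pi i)^{-1}\e^{\lambda t}\chi_\pm/\chi$ over the two rays $|\arg\lambda|=3\pi/4$. On the upper ray, both $\chi_+$ and $\chi_-$ lie in the cone $\{0\le\arg\le3\pi/4\}$ by \eqref{eq:chi}. Therefore $|\chi_\pm/\chi|\le\sqrt2$ there, and by conjugation also on the lower ray. We obtain
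\begin{align}
|(u^\pm)'(t)|\le\frac{\sqrt2}{\pi}\int_0^\infty\e^{-\rho t/\sqrt2}\,d\rho=\frac{2}{\pi t}.
\end{align}

(ii) The difference is at most $P_k(H\le t)$. The chain $X$, watched only while it is in the state space of $X^\pm$, is $X^\pm$ started from its first state. So $P_k(H_{j^\pm}\le t)\le P(T^\pm\le t)$.

(iii) Put $e_\pm=E_{k\pm1}[\e^{-\lambda H};H<H_k]$. The strong Markov property gives $E[\e^{-\lambda T^+}]=b_ke_+/\chi_+$ and $E[\e^{-\lambda T^-}]=e_-/(1-f_-)=a_ke_-/\chi_-$. The function $e_\pm$ is a multiple of a corner entry of the resolvent of a tridiagonal matrix (or is $1$ if $j^+=k+1$). By Cramer's rule it is a constant multiple of $\prod_l(\lambda+\gamma_l^\pm)^{-1}$. Fixing the constant at $\lambda=0$ gives \eqref{eq:Tpm}. Multiplying \eqref{eq:Tpm} by \eqref{eq:u} gives \eqref{eq:key}.
\end{proof}

\subsection{A criterion for cutoff}

From now on we consider a sequence of chains with initial states $k_n$, and we assume $t_n\to\infty$ and $q_n^\pm\to q^\pm$. A sign is called \emph{active} if $q^\pm>0$. An inactive sign contributes $o(1)$ to \eqref{eq:rep}.

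\begin{Thm}\label{thm:window}
We have
\begin{align}
\lim_{s\to\infty}\liminf_{n\to\infty}d_n(k_n;t_n-s)=1,\qquad\lim_{s\to\infty}\limsup_{n\to\infty}d_n(k_n;t_n+s)=0 \label{eq:window}
\end{align}
if and only if the following hold:
\begin{enumerate}
\item $(m^\pm_n,t_n)$ satisfies {\rm(B)} for each active sign;
\item $\lim_{s\to\infty}\limsup_n|u_n^+(s)-q^+|=0$.
\end{enumerate}
\end{Thm}

\begin{proof}
By Theorem \ref{thm:rep} and Remark \ref{rem:grid}, \eqref{eq:window} holds if and only if
\begin{align}
\lim_{s\to\infty}\limsup_{n\to\infty}\Big(J^\pm_n(t_n-s,x)+|J^\pm_n(t_n+s,x)-q^\pm|\Big)=0 \label{eq:Jwindow}
\end{align}
for each active sign and each $x\in(0,1)$.

Assume \eqref{eq:Jwindow}. Fix an active sign and $x$, and write $A_n=A_x^{m_n^\pm}$. There is $s>0$ such that, for large $n$,
\begin{align}
E\big[u^\pm_n(t_n+s-A_n)-u^\pm_n(t_n-s-A_n)\big]\ge q^\pm/2 .
\end{align}
Let $R>s$. The integrand is at most $1$ and vanishes if $A_n>t_n+s$. By Proposition \ref{prop:exc}(i), it is at most $2s/(R-s)$ if $A_n<t_n-R$. For large $R$ we get $P(|A_n-t_n|\le R)\ge q^\pm/4$. Theorem \ref{thm:compact}(ii) now gives (i).

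Next assume (i). Then $A_n-t_n$ is tight, so the first term in \eqref{eq:Jwindow} vanishes in the limit. Tightness and Proposition \ref{prop:exc}(i) also give
\begin{align}
\lim_{s\to\infty}\limsup_{n\to\infty}|J_n^\pm(t_n+s,x)-u_n^\pm(s)|=0.
\end{align}
Since $u_n^++u_n^-=1$ on $[0,\infty)$, it follows that under (i) the conditions \eqref{eq:Jwindow} and (ii) are equivalent.
\end{proof}

\subsection{Identification of the profile}

Consider the following condition.
\begin{itemize}
\item[(A)] For each active sign, $m_n^\pm\to m^\pm\in\cM$, and there is a slow sequence $y_n^\pm$ such that $\tau_n^\pm\to\infty$ and $T_n^\pm-\tau_n^\pm$ is tight. Here $\tau^\pm_n$ is given by \eqref{eq:tau} for $m_n^\pm$, and $T_n^\pm$ is the quantile hitting time $T(y_n^\pm)$ of the chain $X_n^\pm$.
\end{itemize}
Under (A), we take for $j_n^\pm$ the state hit at time $T_n^\pm$ if the sign is active, and we leave it absent otherwise. This choice is admissible for large $n$, because $T_n^\pm\to\infty$ in probability. It defines $M_n$, $Y_n^\pm$ and $\kappa_n^\pm$.

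\begin{Prop}\label{prop:K}
Assume {\rm(A)}.
\begin{enumerate}
\item Every subsequence has a further subsequence on which, for each active sign, there is a Borel function $K^\pm:\bR\to[0,1]$ with
\begin{align}
\kappa_n^\pm P(M_n+Y_n^\pm-\tau_n^\pm\le s)&\to K^\pm(s), \label{eq:K1}\\
J_n^\pm(t_n+s,x)&\to E[K^\pm(s-S_x^{m^\pm})] \label{eq:K2}
\end{align}
for each $x$ and almost every $s$.
\item If $M_n\dto M$, and $\kappa^\pm_n\to q^\pm$ and $Y_n^\pm-\tau_n^\pm\dto Z^\pm$ for each active sign, then \eqref{eq:profile} holds with $w_n=1$ and $\Psi$ given by \eqref{eq:any}.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) By Proposition \ref{prop:exc}(i) and the Arzel\`a--Ascoli theorem, we may assume that $u_n^\pm$ converges to some $u^\pm$ locally uniformly on $\bR\setminus\{0\}$. We put $u^\pm(0)=0$. By Proposition \ref{prop:exc}(ii), $\tilde u_n^\pm$ has the same limit. We may also assume $T_n^\pm-\tau_n^\pm\dto\tilde Z^\pm$. Theorem \ref{thm:cont} then gives $A_x^{m_n^\pm}-t_n\dto S^{m^\pm}_x+\tilde Z^\pm$.

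Define $K^\pm(s)=E[u^\pm(s-\tilde Z^\pm)]$. If $V_n\dto V$ and $P(V=s)=0$, then both $E[u_n^\pm(s-V_n)]$ and $E[\tilde u_n^\pm(s-V_n)]$ tend to $E[u^\pm(s-V)]$. With $V_n=T_n^\pm-\tau_n^\pm$, this and \eqref{eq:key} give \eqref{eq:K1}. With $V_n=A_x^{m_n^\pm}-t_n$, it gives \eqref{eq:K2}.

(ii) On a subsequence as in (i), we have $K^\pm(s)=q^\pm P(Z^\pm+M\le s)$ for almost every $s$. By Fubini's theorem, the limit in \eqref{eq:K2} equals $q^\pm P(S_x^{m^\pm}+Z^\pm+M\le s)$ for all rational $x$ and almost every $s$. Formula \eqref{eq:rep} and Remark \ref{rem:grid} give \eqref{eq:profile} for almost every $s$, and hence at all continuity points. The limit does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:any}]
Let $\Psi$ be a limit profile, with $w_n=1$. We pass to subsequences freely. By Theorems \ref{thm:window} and \ref{thm:compact}(i), we may assume $q_n^\pm\to q^\pm$, and $m_n^\pm\to m^\pm\in\cM$ for each active sign. For fixed $y>0$, the integrals $\int_{(y,1)}\theta\,dm_n^\pm$ are bounded. We can therefore choose slow sequences with $\tau_n^\pm\ge t_n/2$. Then (A) holds, and we may assume \eqref{eq:K1} and \eqref{eq:K2}.

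By \eqref{eq:K1}, we may take $K^\pm$ non-decreasing after a change on a null set. By \eqref{eq:K2} and \eqref{eq:Jwindow}, its limits at $-\infty$ and $+\infty$ are $0$ and $q^\pm$. Hence $\liminf_n\kappa_n^\pm\ge q^\pm$. Both $\kappa_n^\pm$ and $q^\pm$ sum to $1$ over the active signs, so $\kappa_n^\pm\to q^\pm$. Now \eqref{eq:K1} shows that $M_n+Y_n^\pm-\tau_n^\pm$ converges in law. By Propositions \ref{prop:E} and \ref{prop:P}(ii), we may assume $M_n\dto M\in\cE$ and $Y_n^\pm-\tau_n^\pm\dto Z^\pm\in\cP$. Proposition \ref{prop:K}(ii) gives \eqref{eq:any}.

Suppose that both signs are active. By \eqref{eq:chi}, $\nu_{M_n}$ is carried by the rates of $Y_n^+$ and $Y_n^-$. Let $\gamma>0$ be a rate of neither $Z^+$ nor $Z^-$. By Proposition \ref{prop:P}(ii), some neighbourhood of $\gamma$ contains no rate of $Y_n^\pm$ for large $n$. By Proposition \ref{prop:E}(ii), $\nu_M$ vanishes near $\gamma$. This proves condition (ii) of the theorem.
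\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:any}]
We may assume $q^+>0$.

Step 1. For each active sign, take $\mu_n^\pm\to m^\pm$ and $y_n^\pm$ as in Remark \ref{rem:approx}. Choose $t_n$ so that $\tau_n^\pm=t_n-\int\theta\,d\mu_n^\pm\to\infty$. By Proposition \ref{prop:P}(iii), there are sums $Y_n^\pm$ with distinct rates $\gamma^\pm_{n,l}$ such that $Y_n^\pm-\tau_n^\pm\dto Z^\pm$.

Step 2. Put $\ell_n=\ell_M+1/n$ and define
\begin{align}
\ell_n\chi_{+,n}=\ell_n\lambda+q^++\sum_l\frac{c^+_{n,l}\lambda}{\lambda+\gamma^+_{n,l}},\qquad
\ell_n\chi_{-,n}=q^-+\sum_l\frac{c^-_{n,l}\lambda}{\lambda+\gamma^-_{n,l}}.
\end{align}
We choose the weights $c^\pm_{n,l}>0$ so that $\chi_n=\chi_{+,n}+\chi_{-,n}$ satisfies
\begin{align}
\ell_n\chi_n(\lambda)\to1/E[\e^{-\lambda M}]\qquad(\lambda>0). \label{eq:chin}
\end{align}
If $q^->0$, then by condition (ii) each atom $\gamma$ of $\nu_M$ is the limit of $1/\alpha_j(Y_n^\pm)$ for some fixed sign and index $j$. For the first $r_n$ atoms we give this rate the weight $\nu_M\{\gamma\}$, where $r_n\to\infty$ slowly. All other rates receive positive weights so small that their total contribution tends to $0$. If $q^-=0$, we give such small weights to all the $\gamma^+_{n,l}$. The rates $\gamma^-_{n,l}$ are then at our disposal, and we choose finitely many of them, at least one, with weights approximating $\nu_M$.

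Step 3. Apply Proposition \ref{prop:stieltjes} to $\chi_{+,n}-\lambda$ and, in the opposite direction, to $\chi_{-,n}$. This produces jump rates at a state $k_n$ and at the states on its two sides, for which the functions \eqref{eq:chi} are $\chi_{\pm,n}$. On an active side these states lead to a further state $j_n^\pm$, whose own jump rates are still free. On an inactive side they end with a reflecting state, and that half of the chain is complete.

Step 4. On an active side, the jump rates determine the stationary weights of the states of $X_n^\pm$ preceding $j_n^\pm$ up to a common factor. Normalize them to have sum $\eta^\pm$, where $\eta^\pm\in(0,y_n^\pm]$ is arbitrary. The second expression in \eqref{eq:string} then defines a measure on $(0,\eta^\pm]$. Let $m_n^\pm$ be the sum of this measure and $\mu_n^\pm$, and let $X_n^\pm$ be the chain with this string. It has the prescribed jump rates before $j_n^\pm$, and $T(y_n^\pm)$ is the hitting time of $j_n^\pm$.

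Join the two halves by the jump rates $a_{k_n}$ and $b_{k_n-1}$ of Step 3. Writing $\pi^\pm$ for the stationary laws of the halves, detailed balance gives
\begin{align}
q_n^-\,\pi^-(k_n-1)\,b_{k_n-1}=q_n^+\,\pi^+(k_n)\,a_{k_n}.
\end{align}
On an active side, the weight of the first state is proportional to $\eta^\pm$. If $q^->0$, we choose $\eta^+/\eta^-$ so that $q_n^\pm=q^\pm$. If $q^-=0$, we choose $\eta^+$ so small that $q_n^-\le1/n$.

Step 5. By \eqref{eq:Tpm}, $T_n^\pm\deq Y_n^\pm+M_n^\pm$, where $M_n^\pm\in\cE$ satisfies
\begin{align}
E[\e^{-\lambda M_n^\pm}]=\frac{q^\pm}{\ell_n\chi_{\pm,n}(\lambda)}\ge\frac{q^\pm}{q^\pm+\ell_n\chi_n(\lambda)-1}.
\end{align}
By \eqref{eq:chin}, the right side tends to $1$ as $n\to\infty$ and then $\lambda\to0$. Thus $M_n^\pm$ is tight and (A) holds. Since $\ell_n\chi_n(0)=1$, we have $\kappa_n^\pm=q^\pm$ and $M_n\dto M$. Proposition \ref{prop:K}(ii) completes the proof.
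\end{proof}

\section{The case of the worst initial state}\label{sec:worst}

The maximum defining $\bar d(t)$ need not be attained at an endpoint (see \cite{DLP,CS}). The next proposition shows that the difference is negligible inside a cutoff window. Put $d^*(t)=\max\{d(0;t),d(N;t)\}$.

\begin{Prop}\label{prop:worst}
We have $d^*(t)\le\bar d(t)\le d^*(t)+2\,d^*(2t)^{1/3}$.
\end{Prop}

\begin{proof}
The chain is stochastically monotone, so the function $D_k$ in \eqref{eq:D} is non-increasing in $k$. Hence $\max_xD_k\le d(0;t)$, $\max_x(-D_k)\le d(N;t)$ and $\bar d\le2d^*$. Let $\lambda_1$ be the spectral gap. The standard bound $\e^{-2\lambda_1t}\le2\bar d(2t)$ gives $\e^{-\lambda_1t}\le2d^*(2t)^{1/2}$.

Put $\eta=d^*(2t)^{1/3}$. The maximum of $-D_k$ is attained at some $x\le x_k$, and $-D_k(t,x)\le x$. So $d(k;t)\le d(0;t)+\eta$ if $x_k\le\eta$. By symmetry, $d(k;t)\le d(N;t)+\eta$ if $1-x_{k+1}\le\eta$.

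For the remaining $k$, both $\{0,\dots,k\}$ and $\{k,\dots,N\}$ have $\pi$-measure greater than $\eta$. Start the chain from $\pi$ conditioned on either set. By the $L^2$ bound, the two laws at time $t$ are within $\frac12\eta^{-1/2}\e^{-\lambda_1t}\le\eta$ of $\pi$ in total variation. The law from $k$ lies stochastically between them. Therefore $|D_k|\le\eta$ and $d(k;t)\le2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:worst}]
By Proposition \ref{prop:worst}, $\bar d_n$ has a given profile if and only if $d_n^*$ does. Note also that the reflected chain has the string $\check m_n$.

Let $\Psi$ be a worst-case profile, with $w_n=1$. By Helly's theorem, we may assume that $d_n(0;t_n+\cdot)$ and $d_n(N_n;t_n+\cdot)$ converge to right-continuous functions $\Psi_0$ and $\Psi_1$ at their continuity points. Then $\Psi=\max\{\Psi_0,\Psi_1\}$. If one of them vanishes identically, Proposition \ref{prop:nec} applied to the other gives (i). Otherwise we apply it to both and obtain (ii), since $m_n\to m$ implies $\check m_n\to\check m$.

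To realize (ii), take finitely supported $\mu_n\to m$ and a sequence $y_n$ which is slow for both $\mu_n$ and $\check\mu_n$. Delete the mass outside $(y_n,1-y_n)$, and choose $t_n$ so that both $t_n-\int\theta\,d\mu_n$ and $t_n-\int\theta\,d\check\mu_n$ tend to $\infty$. Add atoms in $(0,y_n]$ as in \eqref{eq:block}, and add in $[1-y_n,1)$ the reflection of the corresponding atoms for $Z'$. Since $\theta$ vanishes near $1$, Theorem \ref{thm:cont} applies at both endpoints.

To realize (i), use the construction \eqref{eq:block}. Take $t_n$ so large that the chain with string $\check\mu_n$, started from $0$, is within $1/n$ of equilibrium at time $t_n/2$. The measures $\check m_n$ and $\check\mu_n$ differ only on $[1-y_n,1)$. A Brownian motion visits this set and then reaches $0$ before $1$ with probability at most $y_n$. By \eqref{eq:exact}, $d_n(N_n;t_n/2)\le1/n+y_n$. Hence $d_n^*$ has the profile $\Psi_{m,Z}$.
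\end{proof}

\section{Regularity of the profiles and examples}\label{sec:ex}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $m\in\cM$, $Z\in\cP$ and $M\in\cE$. By Propositions \ref{prop:factor2} and \ref{prop:P}(i), $S_x^m+Z+M$ has a density unless $Z$ is constant and $m(0,x)=0$. In that case it is the sum of $s_0=Z-\int\theta\,dm$ and two elements of $\cE$, so its only possible atom is $s_0$. Moreover, in that case $S^m_{x'}+Z+M\ge s_0$ for every $x'$.

By the uniform approximation in Remark \ref{rem:grid}, $\Psi_{m,Z+M}$ therefore has at most one discontinuity, and equals $1$ to the left of it. Assertion (i) now follows from Theorems \ref{thm:any} and \ref{thm:worst}. Assertion (ii) follows from these theorems and Remark \ref{rem:tail}.
\end{proof}

\begin{Ex}
For $m=0$ we have $\Psi_{0,V}(s)=P(V>s)$. The choice $\sigma=0$, $\alpha_j=1/j$ gives a Gumbel tail. Taking $M=0$ and two distinct constants $Z^\pm$ in \eqref{eq:any}, with $q^\pm>0$, gives a profile with two jumps. By Theorem \ref{thm:worst}(ii), the discontinuous function $\max\{1-\Phi(s),1_{\{s<0\}}\}$ is a worst-case profile. So both bounds in Corollary \ref{cor}(i) are attained.
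\end{Ex}

\begin{Ex}
The tail of a spectrally positive stable law of any index $\alpha\in(0,2)$ is a limit profile. We use the splitting of the L\'evy density from \cite{Kw}:
\begin{align}
\frac{\Gamma(1+\alpha)}{z^{1+\alpha}}=\int_0^\infty\e^{-z\gamma}\lfloor\gamma^\alpha\rfloor\,d\gamma+\int_0^\infty\e^{-z\gamma}(\gamma^\alpha-\lfloor\gamma^\alpha\rfloor)\,d\gamma .
\end{align}
The first term is the L\'evy density of $Z\in\cP$ with $\alpha_j=j^{-1/\alpha}$. The weight in the second term takes values in $[0,1]$ and is integrable against $d\gamma/\gamma$ near $0$. By Steutel's theorem (\cite[Chapter 9]{SSV}), that term is the L\'evy density of some $M\in\cE$. Now take $q^+=1$ and $m^+=0$ in Theorem \ref{thm:any}.
\end{Ex}

\appendix

\section{Appendix: A finite inverse spectral problem}

The following is a form of Stieltjes' continued fraction expansion.

\begin{Prop}\label{prop:stieltjes}
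Let $F(\lambda)=\epsilon+\sum_{l=1}^rc_l\lambda/(\lambda+\gamma_l)$, where $\epsilon\ge0$, $c_l>0$, and the $\gamma_l>0$ are distinct. There are jump rates $b_0,\dots,b_{r-1},a_1,\dots,a_r>0$ and $b_r\ge0$ such that
\begin{align}
F(\lambda)=b_0\big(1-E_1[\e^{-\lambda H_0};H_0<H_{r+1}]\big).
\end{align}
Here $b_r>0$ if and only if $\epsilon>0$, and the $\gamma_l$ are the eigenvalues of the submatrix of $-Q$ indexed by $\{1,\dots,r\}$.
\end{Prop}

\begin{proof}
We use induction on $r$. For $r=0$, take $b_0=\epsilon$. For $r\ge1$, put
\begin{align}
b_0=F(\infty),\qquad h(\lambda)=b_0-F(\lambda)=\sum_l\frac{c_l\gamma_l}{\lambda+\gamma_l},\qquad a_1=\frac1{b_0}\sum_lc_l\gamma_l .
\end{align}
The function $h$ has $r-1$ zeros, one between each pair of consecutive poles, and $h'<0$ at each of them. Hence $F_1=a_1b_0/h-a_1-\lambda$ is bounded at infinity and has $r-1$ simple negative poles with negative residues. Also $F_1(0)=a_1\epsilon/(b_0-\epsilon)$. So $F_1$ has the same form as $F$, with $r-1$ terms.

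Realize $F_1$ on the states $1,2,\dots$ by the induction hypothesis. The strong Markov property at the returns to $1$ gives
\begin{align}
E_1[\e^{-\lambda H_0};H_0<H_{r+1}]=\frac{a_1}{a_1+\lambda+F_1(\lambda)}=\frac{h(\lambda)}{b_0},
\end{align}
as required. Each of the $r$ poles of $F$ is an eigenvalue of the $r\times r$ submatrix of $Q$, which proves the last assertion.
\end{proof}

\end{document}
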